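\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hm}{\mathrm{Hom}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\quot}{/\!\!/}
\newcommand{\wt}[1]{\widetilde{#1}}

\title[Fundamental Groups of Character Varieties]{Fundamental Groups of
Character Varieties via Connected Fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short, finite-dimensional proof of the formula of Biswas, Lawton and
Ramras for the fundamental groups of character varieties of free, free Abelian
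and surface groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive algebraic group over $\C$ (the \emph{complex
case}) or a connected compact Lie group (the \emph{compact case}), and put
$D=[G,G]$. For a finitely presented group $\Gamma$, the character variety
$\fX_\Gamma(G)$ is the space of closed conjugation orbits in $\hm(\Gamma,G)$.
In the complex case it is the affine quotient $\hm(\Gamma,G)\quot G$ with its
classical topology (see \cite{Ne,RS}). A superscript $0$ indicates the
component that contains the trivial representation.

The group $\pi_1(\fX^0_\Gamma(G))$ was found for free groups in \cite{BL}, and
in many cases with $\pi_1(G)$ torsion-free in \cite{LR}. The purpose of this
paper is to give a simpler proof of the general result, which is due to Biswas,
Lawton and Ramras \cite{BLR}.

\begin{theorem}\label{thm:main}
Suppose that $\Gamma$ is a finitely generated free group, a finitely generated
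free Abelian group, or the fundamental group of a closed orientable surface,
and let $r$ be the rank of its Abelianization. In both the complex and the
compact case, the projection $G\to G/D$ induces an isomorphism
$$\pi_1(\fX^0_\Gamma(G))\,\cong\,\pi_1(G/D)^r.$$
\end{theorem}

Most of the difficulty lies in the following statement, which we also prove.

\begin{theorem}\label{thm:surface}
If $G$ is semisimple and simply connected, and $\Gamma$ is the fundamental
group of a closed orientable surface of genus $g\geq 2$, then $\hm(\Gamma,G)$
is connected and simply connected.
\end{theorem}

In \cite{BLR}, the complex case of Theorem \ref{thm:surface} is quoted from Li
\cite{Li}, and the compact case is obtained from the Yang--Mills stratification
and flow \cite{AB,Da,Ra}. Free Abelian groups are treated there using
\cite{FL,GPS,PS}. None of these results is used below.

Instead, we cut the surface along a separating curve. This presents
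$\hm(\Gamma,G)$ as a fiber product $X\times_G Y$, where $X$ and $Y$ are powers
of $G$ and the maps to $G$ are products of commutators. The projection to $Y$
has connected general fiber, so all loops come from fibers. A loop in a fiber
can be contracted in $X$, and an explicit solution of the equation $[a,b]=c$
lets the $Y$-coordinate follow the contraction. The ambiguity in that solution
produces only conjugation loops, which we contract by hand. Thus we never need
the fundamental group of a fiber, and one argument serves for compact and
complex groups.

\begin{remark}
Apart from standard Lie theory and algebraic geometry, the proof has one input:
in the compact simply connected case, products of commutators have connected
fibers \cite[Theorem 7.2]{AMM}. This is the fact behind Ho and Liu's count of
components \cite{HL}, on which \cite{BLR} also relies. What we need of its
complex analogue is proved in Lemma \ref{lem:connected}.
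\end{remark}

\begin{remark}
The closest precedents for the method concern components. Ho and Liu \cite{HL}
combine connected fibers with Got\^o's solution of $[a,b]=c$ by a Coxeter
element \cite{Goto}, and general commutator fibers are used in \cite{RBC} to
prove irreducibility for $\mathrm{GL}_n$ and $\mathrm{SL}_n$. Several of our
auxiliary steps are known, and are proved here for completeness. Lemmas
\ref{lem:onto} and \ref{lem:cover}, and the idea of killing loops one
coordinate at a time, come from \cite{Go88,GPS,LR,BLR}. For the quotient
$T^r/W$ in Lemma \ref{lem:abelian} see \cite{Ba,FL,Sik}, and for the normality
in Lemma \ref{lem:count} see \cite{Sim,HSS}. The use of unipotent elements in
Lemma \ref{lem:section} is familiar from \cite{EG}. Proposition
\ref{prop:fibers} is a form of results of Smale \cite{Sm} and Nori
\cite[Lemma 1.5]{No}.
\end{remark}

\section{Proof of Main Theorem}

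We write $e$ for the identity, $[a,b]=aba^{-1}b^{-1}$, and $Z(\cdot)$ for
centralizers in $G$. Let $T$ be a maximal torus with Weyl group $W$. Let $B$ be
a Borel subgroup containing $T$ in the complex case, and let $B=T$ in the
compact case. Fix a Coxeter element $w\in W$ and a representative $n\in G$.
Recall that $1-w$ is invertible on the Lie algebra of $T\cap D$, which is a
maximal torus of $D$.

Representation spaces and character varieties are semi-algebraic, so covering
space theory applies to them. The standard generators of $\Gamma$ give
$T^r=\hm(\Gamma,T)\subset\hm(\Gamma,G)\subset G^r$. Denote by
$q\colon\hm(\Gamma,G)\to\fX_\Gamma(G)$ the projection, and by
$j\colon T^r\to\fX^0_\Gamma(G)$ its restriction.

\begin{lemma}\label{lem:onto}
The map $q_*\colon\pi_1(\hm^0(\Gamma,G))\to\pi_1(\fX^0_\Gamma(G))$ is onto.
\end{lemma}

\begin{proof}
The map $q$ is a topological quotient map (see \cite{Ne} for the complex case).
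Its fibers are connected, since the closure of every orbit in a fiber contains
the unique closed orbit of that fiber. Both properties survive pullback along a
covering $E\to\fX^0_\Gamma(G)$, so the pullback is connected whenever $E$ is.
The one-sheeted covering gives $q^{-1}(\fX^0_\Gamma(G))=\hm^0(\Gamma,G)$, and
the universal covering gives the lemma.
\end{proof}

\begin{lemma}\label{lem:torus}
Theorem \ref{thm:main} holds whenever
$j_*\colon\pi_1(T^r)\to\pi_1(\fX^0_\Gamma(G))$ is onto.
\end{lemma}

\begin{proof}
The composite $T^r\to\fX^0_\Gamma(G)\to\fX_\Gamma(G/D)=(G/D)^r$ is a bundle
with connected fiber $(T\cap D)^r$. On fundamental groups it is therefore onto,
and its kernel is generated by loops $\exp(\theta\lambda)$, $0\le\theta\le1$,
placed in a single coordinate, with $\lambda\in\mathrm{Lie}(T\cap D)$ and
$\exp\lambda=e$. It suffices to show that $j_*$ kills these loops.

Write $\lambda=\xi-w\xi$, and replace the segment from $0$ to $\lambda$ by the
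broken line through $\xi$. Its second leg is $\lambda+\theta w\xi$ with
$\theta$ decreasing from $1$ to $0$, and
$\exp(\lambda+\theta w\xi)=n\exp(\theta\xi)n^{-1}$. The other coordinates
equal $e$, so in $\fX^0_\Gamma(G)$ the second leg retraces the first.
\end{proof}

Surfaces of genus $0$ and $1$ have free Abelian fundamental groups. Hence the
next two lemmas reduce Theorem \ref{thm:main} to Theorem \ref{thm:surface}.

\begin{lemma}\label{lem:cover}
The map $j_*$ is onto if $\Gamma$ is free. Granting Theorem
\ref{thm:surface}, it is also onto for surfaces of genus at least $2$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:onto}, it is enough to consider a loop in $\hm(\Gamma,G)$
based at the trivial representation. Since $\pi_1(T)\to\pi_1(G)$ is onto, after
concatenating with a loop in $T^r$ we may assume that it lifts to a loop in
$\wt G^r$ based at the identity, where $\wt G$ is the universal cover. Along the
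lift, the relator (if there is one) stays in the discrete kernel of
$\wt G\to G$, so it remains equal to $e$. Now $\wt G=\wt D\times V$ with $V$ a
vector group. Thus the lift lies in
$\hm(\Gamma,\wt G)=\hm(\Gamma,\wt D)\times V^r$, which is simply connected.
\end{proof}

\begin{lemma}\label{lem:abelian}
If $\Gamma=\Z^r$, then $\fX^0_\Gamma(G)\cong T^r/W$ and $j_*$ is onto.
\end{lemma}

\begin{proof}
We first show, by induction on $\dim G$, that every commuting tuple $(a_i)$
close enough to a given $(t_i)\in T^r$ is conjugate into $B^r$. If all $t_i$
are central, then $a_i=t_i\exp\xi_i$ with small, hence commuting, $\xi_i$.
These generate a connected Abelian subgroup, which lies in a conjugate of $B$,
and that conjugate contains the center. Otherwise, say $t_1$ is not central,
and let $L\supset T$ be the identity component of $Z(t_1)$. The coset $eL$ is a
nondegenerate fixed point of $t_1$ on $G/L$, so by the implicit function theorem
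$a_1$ has a unique fixed point near $eL$. Each $a_i$ commutes with $a_1$ and
moves this point only slightly, so it fixes it too. After a small conjugation
all $a_i$ therefore lie in $L$, and induction applies.

Every orbit that meets $B^r$ has a point of $T^r$ in its closure. So $T^r$ has
an open neighborhood $O$ in $\hm(\Gamma,G)$ with $q(O)=j(T^r)$. Points of $T^r$
have closed orbits, so every orbit in $q^{-1}(j(T^r))$ accumulates on $T^r$ and
meets $O$. Hence $q^{-1}(j(T^r))=G\cdot O$, and $j(T^r)$ is open. Also $j$ is
proper, because $T\to G\quot G=T/W$ is proper. Finally, conjugate points of
$T^r$ are $W$-conjugate, by conjugacy of maximal tori in their centralizer.
Thus $j$ induces a homeomorphism $T^r/W\cong\fX^0_\Gamma(G)$.

Lift $j$ to the connected covering $E$ that corresponds to the image of $j_*$.
Since $W$ fixes the identity of $T^r$, uniqueness of lifts makes this lift
$W$-invariant. It descends to a section of $E$, so $E$ has one sheet.
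\end{proof}

We turn to Theorem \ref{thm:surface}. Splitting $G$ into factors, we assume
from now on that it is simply connected with simple Lie algebra $\fg$. Put
$d=\dim G$ and $l=\mathrm{rank}\,G$. For every $k\geq1$, let
$\mu\colon G^{2k}\to G$ denote the map $\prod_i[a_i,b_i]$. Set $X=G^2$ and
$Y=G^{2g-2}$, and regard $X$ as a subset of $Y$ by padding with $e$'s. Since
$[a,b]^{-1}=[b,a]$, interchanging the first two coordinates identifies
$\hm(\Gamma,G)$ with
$$R=\{(x,y)\in X\times Y:\ \mu(x)=\mu(y)\}.$$
Invertibility of $1-w$ gives Got\^o's observation:
\begin{equation}\label{eq:goto}
\text{every element of $T$ has the form $[t,n]$ with $t\in T$.}
\end{equation}

We need a cross-section $\Sigma\subset G$ for conjugation. In the compact case,
let $\Sigma$ be the exponential of a closed alcove. It is a semi-algebraic set,
homeomorphic to the alcove, that meets each conjugacy class exactly once
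\cite[\S5]{Bou}. In the complex case, let $\Sigma=U_1n_1\cdots U_ln_l$ be
Steinberg's cross-section. Here the $U_i$ are the simple root subgroups, the
$n_i$ represent the simple reflections, and $n=n_1\cdots n_l$. This is a smooth
subvariety of $Un$, where $U$ is the unipotent radical of $B$, and it contains
$n$. It consists of regular elements (those with centralizer of dimension $l$),
and meets each regular class exactly once and transversally
\cite[Theorems 1.4 and 7.9]{St}. Define
$$\kappa\colon G\times\Sigma\to G,\qquad \kappa(h,s)=hsh^{-1}.$$
This map is onto in the compact case, and is a submersion onto the regular
elements in the complex case. If $\kappa(h,s)=c$, then
$\kappa^{-1}(c)=\{(zh,s):z\in Z(c)\}$.

\begin{lemma}\label{lem:section}
There is a continuous map $\sigma\colon\Sigma\to X$ with $\mu(\sigma(s))=s$.
Hence $\tau(h,s)=h\sigma(s)h^{-1}$ satisfies $\mu\circ\tau=\kappa$.
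\end{lemma}

\begin{proof}
In the compact case, put $\sigma(\exp\xi)=(\exp((1-w)^{-1}\xi),n)$.

In the complex case, $n$ is regular, and it is semisimple because one of its
powers lies in $T$. Choose $t_0\in T$ conjugate to $n^{-1}$. By
\eqref{eq:goto}, $t_0^{-1}n=[t,n]n=tnt^{-1}$ for some $t\in T$. So
$t_0^{-1}n=bt_0^{-1}b^{-1}$ for some $b\in G$, that is, $n=[t_0,b]$. As $t_0$
is regular, $v\mapsto[v,t_0]$ is an automorphism of the variety $U$. For
$s=[v,t_0]n$ we may therefore put $\sigma(s)=(vt_0v^{-1},bv^{-1})$. Its
commutator is $[v,t_0][t_0,b]=s$.
\end{proof}

\begin{lemma}\label{lem:connected}
There is a subset $G'$ of the image of $\kappa$, equal to $G$ in the compact
case and Zariski open and dense in the complex case, with the following
property. For $c\in G'$, the group $Z(c)$ is connected and is either compact or
a maximal torus, and the fibers of $\mu$ over $c$, in $X$ and in $Y$, are
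nonempty and connected.
\end{lemma}

\begin{proof}
In a compact simply connected group, all centralizers of elements are connected
\cite[\S5]{Bou}, and every fiber of $\mu\colon G^{2k}\to G$, $k\geq1$, is
nonempty and connected (\cite[Theorem 7.2]{AMM}; see \cite[Fact 3]{HL}).

In the complex case, a morphism of varieties is a topological fiber bundle over
some dense Zariski open set \cite[Corollaire 5.1]{Ve}. Choose $G'$ so that
$\kappa$ and both maps $\mu$ are bundles over it, and so that its elements have
maximal tori as centralizers. Over $G'$, the map $\kappa$ has connected fibers,
so it is onto on fundamental groups. The same is then true of $\mu$, since
$\kappa=\mu\circ\tau$. The total space $\mu^{-1}(G')$ is connected, so the
homotopy sequence shows that the fibers of $\mu$ are connected.
\end{proof}

In the complex case, a dimension count takes the place of compactness.

\begin{lemma}\label{lem:count}
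Let $G$ be complex. The points of $X$, or of $Y$, whose image under $\mu$ is not
regular have codimension at least $2$. The variety $R$ is normal, and each of
its components dominates $Y$.
\end{lemma}

\begin{proof}
At a critical point of $\mu$, all entries fix a common nonzero $\xi\in\fg$
\cite[\S3.7]{Go84}. Indeed, the right-translated derivative of $[a,b]$ has image
$$\Ad(ab)\bigl(\mathrm{im}(1-\Ad\,a)+\mathrm{im}(1-\Ad\,b)\bigr),$$
whose orthogonal complement for the Killing form consists of the vectors fixed
by $a$ and $b$. Apply this to one pair of entries after another.

Each fiber of the adjoint quotients $G\to\C^l$ and $\fg\to\C^l$ contains
finitely many orbits, and the general fiber is one orbit of dimension $d-l$
\cite{Hu,Ko}. So the elements of $G$, or of $\fg$, with $m$-dimensional orbit
form a set of dimension at most $m+l$, and at most $m+l-1$ if $m<d-l$. In
particular, the nonregular elements have codimension at least $2$. We deduce two
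bounds.

(a) \emph{The set $I$ of $([\xi],x)\in\mathbb{P}(\fg)\times X$ such that both
entries of $x$ fix $\xi$ has dimension at most $2d-l-1$.} The orbit of
$\xi\neq0$ is irreducible and spans $\fg$, so it contains some $\xi'$ with all
root components nonzero. Then $\ft=\mathrm{Lie}\,T$ meets the radical of the
alternating form $\langle\xi',[\cdot,\cdot]\rangle$ trivially, and is isotropic.
The rank of this form is the orbit dimension $m$, so $m\geq2l$. The part of $I$
with a given $m$ thus has dimension at most $(m+l-1)+2(d-m)\leq2d-l-1$.

(b) \emph{Each fiber of $\mu\colon X\to G$ has dimension at most $d+l$. Its
intersection with $H^2$, for a proper algebraic subgroup $H$, has dimension at
most $d+l-1$.} If the class of $a$ has dimension $m$, the solutions $b$ of
$[a,b]=c$ form a coset of $Z(a)$, of dimension $d-m$, or the empty set. Such $a$
form a set of dimension at most $m+l$. Inside $H$ they form a set of dimension
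at most $m+l-1$, using $\dim H<d$ when $m=d-l$.

By (a), the critical points of $\mu$ in $X$ or $Y$ have codimension at least
$l+1\geq2$. Elsewhere $\mu$ is a submersion, which gives the first assertion.

Next, $R$ is a fiber of $\mu\colon G^{2g}\to G$, so its components have
dimension at least $(2g-1)d$. A critical point in this fiber is specified by a
point $([\xi],x)$ of $I$, then $2g-4$ further entries, and finally a pair in
$Z(\xi)^2$ with prescribed commutator. These points form a set of dimension at
most
$$(2d-l-1)+(2g-4)d+(d+l-1)=(2g-1)d-2.$$
So $R$ is a local complete intersection that is smooth in codimension one, and
it is normal by Serre's criterion. The same count, with the last pair taken in
$G^2$, shows that the points $(x,y)\in R$ with $x$ critical form a set of
dimension at most $(2g-1)d-1$. Every component therefore contains a point with
$x$ noncritical, and there $R\to Y$ is a submersion.
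\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
Let
$$P=\{(x,\omega)\in X\times(G\times\Sigma):\ \mu(x)=\kappa(\omega)\}.$$
We check that Proposition \ref{prop:fibers} applies to the projections $P\to X$
and $R\to Y$, with $M'=\mu^{-1}(G')$. Both bases are simply connected, and the
fibers over $M'$ are nonempty and connected by Lemma \ref{lem:connected}.
Nothing more is needed in the compact case. In the complex case, $P\to X$ is a
submersion because $\kappa$ is one, so $P$ is smooth and its components dominate
$X$. Moreover $\kappa$, and hence $\mu\colon X\to G$, has local sections near
every regular element. Lemma \ref{lem:count} supplies the remaining hypotheses.

Thus $P$ and $R$ are connected, and their fundamental groups are normally
generated by loops in fibers over $M'$. We finish in three steps, in which all
homotopies of loops are free.

\emph{Step 1. If $(x,y)\in R$ lies over $c\in G'$ and $z_\theta$ is a loop in
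$Z(c)$, then $(x,z_\theta yz_\theta^{-1})$ is null-homotopic in $R$.} Deform
$z_\theta$ into a maximal torus of $Z(c)$. This is a maximal torus of $G$
containing $c$, and we may take it to be $T$. Write $c=[t,n]$ as in
\eqref{eq:goto}. By Lemma \ref{lem:connected}, we can move both $x$ and $y$ to
$(t,n)$ within their fibers over $c$. The loop becomes
$$\bigl((t,n),\,(t,z_\theta nz_\theta^{-1})\bigr).$$
This formula defines a loop in $R$ for every $t\in T$, so we can slide $t$ to
$e$. Both commutators are then trivial for any value of $z_\theta$ in $G$, and
we contract $z_\theta$ in $G$.

\emph{Step 2. The map $\phi\colon P\to R$, $\phi(x,\omega)=(x,\tau(\omega))$,
is trivial on fundamental groups.} A loop in the fiber of $P$ over $x\in M'$
has the form $(x,(z_\theta h,s))$ with $z_\theta\in Z(\mu(x))$. Its image
$(x,z_\theta\tau(h,s)z_\theta^{-1})$ is null-homotopic by Step 1, and such loops
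normally generate $\pi_1(P)$.

\emph{Step 3. Every loop $(x_\theta,y)$ in $R$ with $c=\mu(y)\in G'$ is
null-homotopic.} Choose $\omega\in\kappa^{-1}(c)$, and move $y$ to
$\tau(\omega)$ within the connected fiber over $c$. The loop becomes
$\phi(x_\theta,\omega)$, which is null-homotopic by Step 2.

The loops of Step 3 normally generate $\pi_1(R)$, so $\pi_1(R)$ is trivial. This
proves Theorem \ref{thm:surface}, and with it Theorem \ref{thm:main}.
\end{proof}

\appendix

\section{Maps with connected fibers}

\begin{proposition}\label{prop:fibers}
Let $f\colon A\to M$ be a continuous map to a connected, simply connected
manifold, with nonempty connected fibers over a subset $M'\subset M$. Assume one
of the following.
\begin{enumerate}
\item The spaces $A$ and $M$ are compact and semi-algebraic, $f$ is
semi-algebraic, and $M'=M$.
\item The map $f$ is a morphism of complex varieties, $M$ is smooth, and $M'$ is
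Zariski open and dense. The variety $A$ is normal, each of its components
dominates $M$, and $f$ has a continuous local section near every point outside a
subvariety of codimension at least $2$.
\end{enumerate}
Then $A$ is connected, and $\pi_1(A)$ is normally generated by loops in the
fibers over $M'$.
\end{proposition}

\begin{proof}
(1) Since $f$ is a closed surjection with connected fibers, $A$ is connected.
Let $E\to A$ be the connected Galois covering that corresponds to the normal
subgroup generated by loops in fibers. It is trivial over each fiber, hence over
a neighborhood that deformation retracts to the fiber, and hence over the
preimage of an open set in $M$. The transition functions between these
trivializations are locally constant, so they are constant on fibers and descend
to $M$. Thus $E$ is pulled back from a covering of $M$, which is trivial. Being
connected, $E$ has one sheet.

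(2) The irreducible components of $A$ are disjoint and all meet the general
fiber, so there is only one. Shrink $M'$ so that $A'=f^{-1}(M')$ is a fiber
bundle over $M'$ \cite[Corollaire 5.1]{Ve}. Because $A$ is normal,
$\pi_1(A')\to\pi_1(A)$ is onto \cite[(0.7)]{FuLa}. Because $M$ is simply
connected, $\pi_1(M')$ is normally generated by the boundaries of small discs
that cross the divisorial components of $M\setminus M'$ transversally at general
points. Lift these discs to $A$ by local sections. By the homotopy sequence, the
lifted boundaries and the loops in a fiber normally generate $\pi_1(A')$. The
lifted boundaries are null-homotopic in $A$.
\end{proof}

\end{document}
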